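\documentclass[10pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumitem}
\setlist[enumerate]{label=(\Alph*),leftmargin=9mm,itemsep=1pt,topsep=2pt}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\sS}{\mathscr S}
\newcommand{\fB}{\mathbf B}
\newcommand{\fE}{\mathbf E}
\newcommand{\fL}{\mathbf L}
\newcommand{\fR}{\mathbf R}
\newcommand{\fX}{\mathbf X}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\rt}{\mathrm t}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\upsi}{\underline\psi}
\newcommand{\ueta}{\underline\eta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
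\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short construction of the Gross--Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Duch. For at least two
flavors and small coupling, the Schwinger functions of the massive Gross--Neveu
model converge when the volume and ultraviolet cutoffs are removed together. The
limit is Euclidean invariant and non-Gaussian, and it clusters at a stretched
exponential rate.

We obtain the Wick-ordered effective potentials at all scales as the fixed point
of one holomorphic map. A bound on the size of this map shows that it is a
contraction, and the cutoffs are then removed by dominated convergence. The
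counterterms are identified by permuting Majorana flavors and changing their signs.
\end{abstract}

\tableofcontents

\section{Introduction}

The renormalization group describes a Euclidean field theory by a family of
effective potentials, one for each length scale. To remove the ultraviolet cutoff
is to find such a family that extends to arbitrarily short distances. For fermions
the passage from one scale to the next is given by a convergent power series. The
two-dimensional Gross--Neveu model, which is scaling critical and asymptotically
free, has therefore long been a test case for this program.

Its constructions are nevertheless long. One has to show that the flow needs no
counterterms beyond those in the action, follow a coupling constant that tends to
zero only logarithmically, and compare theories with different cutoffs.
Duch~\cite{Duc24} carried out all three tasks for the joint infinite volume and
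ultraviolet limit. Here we prove his theorem by an elementary argument in which
each of them takes at most a page.

\subsection{Main result}

The field $\psi=(\bar\psi,\upsi)=(\psi^\sigma)_{\sigma\in\bG}$, where
$\bG=\{-,+\}\times\{1,\dots,N\}\times\{1,2\}$, consists of $N$ pairs of
anticommuting two-component spinors. Let $\gamma_1,\gamma_2,\gamma_3$ be the Pauli
matrices and $\bT_\tau=(\bR/\tau^{-1}\bZ)^2$. For $\tau,\varepsilon\in(0,1]$ and
real parameters $g_{\tau,\varepsilon},r_{\tau,\varepsilon}$ put
\[
 A_\tau(\psi)=\int_{\bT_\tau}\bar\psi\cdot(1+\gamma_1\partial_1+\gamma_2\partial_2)\upsi,
 \qquad
 U_{\tau,\varepsilon}(\psi)=\int_{\bT_\tau}
 \Big(\frac{(\bar\psi\cdot\upsi)^2}{g_{\tau,\varepsilon}}
 +r_{\tau,\varepsilon}\,\bar\psi\cdot\upsi\Big).
\]
Fix $\vartheta:\bR\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on
$[1,\infty)$. We assume that it is Gevrey of some order $\nu\in(1,2)$, meaning that
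$|\vartheta^{(k)}|\le C^{k+1}k!^\nu$. (In~\cite{Duc24}, $\nu<5/4$.) Let
$\omega(p)=(1+|p|^2)^{1/2}$, and let $\vartheta_\varepsilon$ be the Fourier
multiplier $\vartheta(2\varepsilon\omega)^{1/2}$. The model with cutoffs is
\begin{equation}\label{eq:mu}
 \mu_{\tau,\varepsilon}(F)=
 \frac{\int F(\vartheta_\varepsilon\psi)\,
 e^{-A_\tau(\psi)+U_{\tau,\varepsilon}(\vartheta_\varepsilon\psi)}\,\rd\psi}
 {\int e^{-A_\tau(\psi)+U_{\tau,\varepsilon}(\vartheta_\varepsilon\psi)}\,\rd\psi},
\end{equation}
where the Berezin integrals run over the finitely many Fourier modes
$p\in(2\pi\tau\bZ)^2$ with $\varepsilon\omega(p)\le4$. We view $\psi$ as a periodic
field on the plane and write
$\psi(\varphi)=\sum_\sigma\int_{\bR^2}\psi^\sigma\varphi^\sigma$.

The Euclidean transformations are generated by the translations and the substitutions
\[
 \upsi\mapsto\gamma(R)\upsi(R^{-1}\,\cdot\,),\qquad
 \bar\psi\mapsto\gamma(R)^{-\rt}\bar\psi(R^{-1}\,\cdot\,),\qquad R\in O(2),
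\]
where $\gamma(R)^{-1}\gamma_j\gamma(R)=\sum_kR_{jk}\gamma_k$ for $j=1,2$. They
preserve the free action on the plane, and $\bar\psi\cdot\upsi$ transforms as a
scalar. Let $\bA=\{a\in\mathbb N_0^2:|a|\le2\}$. The following is
\cite[Theorem~1.1]{Duc24}.

\begin{thm}\label{thm:main}
For each $N\ge2$ there is $\lambda_\star\in(0,1]$ with the following property. If
$0<\lambda\le\lambda_\star$, one can choose $g_{\tau,\varepsilon}>0$ and
$r_{\tau,\varepsilon}\in\bR$, for all $\tau,\varepsilon\in(0,1]$, so that the
denominator in~\eqref{eq:mu} does not vanish and the statements below hold for all
$m,n\ge1$.
\begin{enumerate}
\item There is $S^m\in\sS'(\bR^{2m})^{\bG^m}$ such that, for all
$\varphi_1,\dots,\varphi_m\in\sS(\bR^2)^\bG$,
\[
 \lim_{\tau,\varepsilon\searrow0}
 \mu_{\tau,\varepsilon}\big(\psi(\varphi_1)\cdots\psi(\varphi_m)\big)
 =\langle S^m,\varphi_1\otimes\dots\otimes\varphi_m\rangle .
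\]
\item $S^m$ is Euclidean invariant.
\item The truncated functions $T^m$ of the family $(S^m)$ have the form
\[
 \langle T^m,\varphi\rangle=\sum_{a\in\bA^m}\sum_{\sigma\in\bG^m}
 \int\hat T^{m,a,\sigma}(\rd y)\int_{\bR^2}
 \partial^a\varphi^\sigma(x,x+y_1,\dots,x+y_{m-1})\,\rd x
\]
with finite Borel measures $\hat T^{m,a,\sigma}$ on $\bR^{2(m-1)}$.
\item For every vector $\eta=(\bar\eta,\ueta)=(\eta^\sigma)_{\sigma\in\bG}$ of
anticommuting variables,
\[
 \frac1{2!}\sum_{\sigma\in\bG^2}\eta^{\sigma_1}\eta^{\sigma_2}\,
 \hat T^{2,0,\sigma}(\bR^2)=\ueta\cdot\bar\eta,
 \qquad
 \frac1{4!}\sum_{\sigma\in\bG^4}\eta^{\sigma_1}\cdots\eta^{\sigma_4}\,
 \hat T^{4,0,\sigma}(\bR^6)=\lambda\,(\ueta\cdot\bar\eta)^2 .
\]
\item If $\varphi\in C_c^\infty(\bR^{2m})^{\bG^m}$,
$\varphi'\in C_c^\infty(\bR^{2n})^{\bG^n}$, and $\varphi_x$ is the translate of
$\varphi$ by $x\in\bR^2$ in all its arguments, then
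$\exp(|x|^{1/2})\,\langle T^{m+n},\varphi_x\otimes\varphi'\rangle\to0$ as
$|x|\to\infty$.
\end{enumerate}
\end{thm}

The proof is completed in Sec.~\ref{sec:convergence}.

\begin{rem}
The paper~\cite{Duc24} also solves the continuous Polchinski equation and, in a
second theorem, couples the interacting field to the free one. We neither use nor
reprove these results.
\end{rem}

\subsection{Method of the proof}

Four choices make the proof short.

\emph{Discrete Wick-ordered steps.} Gaussian integration shrinks the radius of
convergence of a potential in the field. In a continuous flow this loss is the
central obstacle, and~\cite{Duc24} overcomes it with operator-valued kernels over a
filtered noncommutative probability space. In a step of fixed ratio, as
in~\cite{GK85}, power counting repays the loss and scalar norms suffice. With Wick
ordering the linear part of the step is the identity.

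\emph{A finite symmetry group.} In Majorana variables the model is real and is
invariant under permutations and sign changes of $2N$ flavors. This alone forces
the derivative-free local terms to be $\bar\psi\cdot\upsi$ and its square
(Lemma~\ref{lem:flavor}). The local terms with one derivative are never tuned, so
we do not classify them. We need no analysis of torus symmetries, charge conjugation
or the flow of flavor through diagrams.

\emph{Holomorphy.} We allow complex couplings and estimate only the size of the
fixed point map. The Schwarz lemma supplies its Lipschitz constant.

\emph{A qualitative limit.} The Picard iterates converge uniformly in the cutoffs,
and each iterate has a limit as $\tau,\varepsilon\to0$ by dominated convergence. We
never estimate the difference between two cutoff theories, and so we obtain no rate
of convergence.

Beyond basic analysis we use only Wick's rule, the Gram--Hadamard inequality,
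Cayley's count of trees and elementary properties of Gevrey functions.

\subsection{Overview of the literature}

The model goes back to~\cite{MW73,GN74}. It was constructed by Gaw\k{e}dzki and
Kupiainen~\cite{GK85}, whose iteration of convergent expansions is the closest
ancestor of our argument, and by Feldman, Magnen, Rivasseau and
S\'en\'eor~\cite{FMRS86}. Disertori and Rivasseau~\cite{DR00} gave a simpler
construction by one tree expansion over all scales, with subtractions in its
divergent subgraphs. The last two works use a wave function counterterm and also
prove Borel summability. Dimock and Yuan~\cite{DY24} and Dimock~\cite{Dim25} obtained
uniform bounds for the massless model in finite volume, allowing for vector and
pseudoscalar quartic couplings. To our knowledge the only earlier proof of
Theorem~\ref{thm:main} as stated is that of~\cite{Duc24}.

The ingredients of our proof are known, and the contribution lies in combining them.
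From~\cite{Duc24} we take the following ideas: measure-valued kernels on the plane
with stretched exponential weights, periodization of the loop lines only, a fixed
point equation involving the inverse coupling, and the vanishing of one-line diagrams
at zero momentum. The Taylor decomposition follows~\cite{GK85,GMR21,Duc24}.

The forest formula is due to Brydges and Kennedy~\cite{BK87}; see also~\cite{AR95},
and~\cite{Riv16} for its relation to Kruskal's algorithm. Its combination with Gram's
inequality in Lemma~\ref{lem:B} adapts~\cite{Les87,AR98,SW00}, and a recent variant
is~\cite{OS26}. Wick-ordered flows appear in~\cite{Wie88,Sal98}, and the $O(2N)$
symmetry of the model in~\cite{DHN75}. For contraction arguments on whole
trajectories see~\cite{Abd07}. That holomorphy turns bounds into contractions is the
principle behind the Earle--Hamilton theorem~\cite{EH70}. It is applied to
renormalization group maps in~\cite{ACG13}, for example.

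\section{Strategy of the proof}

We cut the propagator into pieces $C_1,C_2,\dots$, where $C_j$ lives at momenta of
order $L^j$. The ultraviolet cutoff removes the pieces beyond some index $J$. After
the pieces with index larger than $j$ have been integrated out, we Wick order the
effective potential with respect to $C_1+\dots+C_j$ and call its kernel $V_j$. As an
identity between functionals, one step reads
\[
 V_{j-1}=V_j+\fB_j(V_j),
\]
where $\fB_j$ is a convergent series that starts at second order.

Taylor's formula splits $\fB_j(V_j)$ into a quartic coupling, a mass, a local
quadratic term with one derivative, and an irrelevant remainder. The first two are
prescribed at $j=0$ by Item~(D), so we sum them upwards from $0$. The last two are
absent from the bare potential, so we sum them downwards from $J$. This is a fixed
point equation for the whole sequence $(V_j)$, meaningful for all
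$\tau,\varepsilon\in[0,1]$. To bound it we need two facts about second order: the
one-loop coefficient is positive, and local quadratic vertices do not feed the
marginal terms.

Secs.~\ref{sec:symmetries}--\ref{sec:kernels} introduce the variables, the
propagators and the kernels. Sec.~\ref{sec:effective} treats one step,
Sec.~\ref{sec:fixed} solves the fixed point equation, and Sec.~\ref{sec:convergence}
reads off the Schwinger functions from $V_0$. Constants implied by $\lesssim$,
$\asymp$ and $O(\cdot)$ depend only on $N$ and $\vartheta$.

\section{Symmetries}\label{sec:symmetries}

In this section we pass to Majorana variables and determine the invariant local terms.

Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\slashed p=\gamma_1p_1+\gamma_3p_2$. The matrix $\Omega\slashed p$ is real and
symmetric. Choose $S\in U(2)$ with $S^{-1}\gamma_1S=\gamma_1$ and
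$S^{-1}\gamma_2S=\gamma_3$, and define spinors $\phi^1,\dots,\phi^{2N}$ by
\[
 \upsi^n=2^{-1/2}S(\phi^{2n-1}+\ri\phi^{2n}),\qquad
 (\bar\psi^n)^\rt=2^{-1/2}(\phi^{2n-1}-\ri\phi^{2n})^\rt\,\Omega S^{-1}.
\]
We write $\phi=(\phi_i)_{i\in I}$ with $I=\{1,\dots,2N\}\times\{1,2\}$, and let
$2\times2$ matrices act on each flavor. The terms mixing two flavors cancel by
anticommutativity and integration by parts, so
\[
 \bar\psi\cdot\upsi=Q(\phi):=\tfrac12\phi^\rt\Omega\phi=\sum_{n=1}^{2N}\phi^n_1\phi^n_2,
 \qquad
 A_\tau=\tfrac12\int_{\bT_\tau}\phi^\rt\Omega(1+\slashed\partial)\phi .
\]
The free propagator $G$ on the plane has Fourier transform
\[
 \hat G(p)=(1+\ri\slashed p)^{-1}\Omega^{-1}=\omega(p)^{-2}(1-\ri\slashed p)\,\Omega^{-1},
\]
and $\omega\hat G$ is unitary. In terms of the Bessel function $K_0$ we have
$G=(2\pi)^{-1}(1-\slashed\partial)K_0(|\cdot|)\,\Omega^{-1}$. Thus $G$ is real and
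integrable, and it decays exponentially.

We call the permutations and sign changes of $\phi^1,\dots,\phi^{2N}$ the
\emph{flavor symmetries}. They preserve $Q$ and $G$.

\begin{lem}\label{lem:flavor}
A flavor invariant homogeneous polynomial of degree two, respectively four, in the
anticommuting variables $(\phi_i)_{i\in I}$ is a multiple of $Q$, respectively $Q^2$.
\end{lem}

\begin{proof}
By the sign changes, each monomial contains each flavor an even number of times. A
flavor has only two components, so the monomial is a product of distinct factors
$\phi^n_1\phi^n_2$. By the permutations, all such products have the same coefficient.
\end{proof}

\section{Scale decomposition of propagator}

This section fixes the scale ratio and gives the two bounds on the propagator that we
need. From now on $\tau,\varepsilon\in[0,1]$ unless stated otherwise.

For $\tau>0$ let $\rd_\tau p$ be $\tau^2$ times the counting measure on
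$(2\pi\tau\bZ)^2$, and let $\rd_0p=(2\pi)^{-2}\rd p$. Since $\omega\ge1$ and
$|\nabla\omega|\le1$, comparing sums with integrals gives, uniformly in $\tau$ and
$\rho\ge1/4$,
\begin{equation}\label{eq:sums}
 \int_{\omega\le\rho}\frac{\rd_\tau p}{\omega}\le c_0^2\rho,\qquad
 \int_{\omega\le\rho}\frac{\rd_\tau p}{\omega^2}=\frac{\log\rho}{2\pi}+O(1),\qquad
 \int\frac{\rd_\tau p}{\omega^4}=O(1),
\end{equation}
with an absolute constant $c_0>0$. We fix
\[
 h=2+2c_0,\qquad L=h^2,\qquad \zeta\in(1/2,1/\nu).
\]

\begin{dfn}
For $j\ge0$ let $\kappa_j=\vartheta(L^{-j}\omega)\,\vartheta(2\varepsilon\omega)$ and
$\hat G_j=\kappa_j\hat G$. For $j\ge1$ let $C_j=G_j-G_{j-1}$. Let $J$ be the least
$j\ge0$ with $L^j\ge1/\varepsilon$, and $J=\infty$ if $\varepsilon=0$. If $H$ is one
of these covariances, $H^\tau(x)=\int\hat H(p)e^{\ri p\cdot x}\,\rd_\tau p$ is its
periodization. In particular $H^0=H$.
\end{dfn}

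\begin{rem}\label{rem:G}
The following are immediate.
\begin{enumerate}
\item $G_0=0$, and $\kappa_j=\vartheta(2\varepsilon\omega)$ for $j\ge J$. Hence
$C_j=0$ for $j>J$.
\item For $j\ge2$, $\hat C_j$ vanishes near $p=0$. Hence all moments of $C_j$ and of
its derivatives vanish.
\item $G_j$ does not depend on $\varepsilon\in[0,L^{-j}/4]$. As $\tau\to0$,
$G_j^\tau\to G_j$ pointwise with all derivatives.
\end{enumerate}
\end{rem}

\begin{dfn}
A \emph{leg} is a triple $\xi=(x,i,a)\in\bR^2\times I\times\bA$. Its \emph{dimension}
is $[\xi]=\frac12+|a|$. We write $\phi(\xi)=\partial^a\phi_i(x)$ and
$H(\xi,\xi')=\partial_x^a\partial_{x'}^{a'}H_{ii'}(x-x')$.
\end{dfn}

\begin{lem}\label{lem:G}
There is a constant $\alpha$ such that the following holds for all $j\ge1$ and all
$\tau,\varepsilon$.
\begin{enumerate}
\item With $y=x-x'$, we have
$\int_{\bR^2}e^{|L^jy|^\zeta}|C_j(\xi,\xi')|\,\rd y\le\alpha L^{j([\xi]+[\xi']-2)}$.
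\item For $H\in\{G_{j-1},C_j,G_j\}$ there are vectors $v_\xi,w_\xi$ in a Hilbert
space, of norm at most $c_0L^{j[\xi]}$, such that
$H^\tau(\xi,\xi')=\langle v_\xi,w_{\xi'}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(A) The Gevrey class of order $\nu$ is closed under products and under composition
with analytic maps. The Fourier transform of a compactly supported member is bounded
by $C\exp(-c|x|^{1/\nu})$, where $C,c>0$ depend only on the support and the Gevrey
constant~\cite[Secs.~1.4, 1.6]{Rod93}. Put $m=L^{-j}$, $\delta=2\varepsilon L^j$ and
$\varpi=(m^2+|p|^2)^{1/2}$. The Fourier transform of $L^{-j}C_j(L^{-j}\,\cdot\,)$ is
\[
 \big(\vartheta(\varpi)-\vartheta(L\varpi)\big)\,\vartheta(\delta\varpi)\,
 \varpi^{-2}(m-\ri\slashed p)\,\Omega^{-1}.
\]
It vanishes unless $1/(2L)\le\varpi\le1$ and $\delta\le2L$. On this compact set
$\varpi$ is analytic, so the expression is Gevrey jointly in $(\delta,m,p)$.
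Therefore $|\partial^aC_j(y)|\lesssim L^{j(1+|a|)}\exp(-c|L^jy|^{1/\nu})$ for
$|a|\le4$. Since $\zeta<1/\nu$, the claim follows.

(B) Let $(e_i)$ be the standard basis of $\bC^I$. In $L^2(\rd_\tau p;\bC^I)$ take
\[
 v_\xi(p)=1_{\omega\le L^j}\,\omega^{-1/2}(-\ri p)^ae^{-\ri p\cdot x}e_i,
 \qquad w_\xi=\omega\hat Hv_\xi .
\]
The matrix $\omega\hat H$ has norm at most one, so~\eqref{eq:sums} gives the bounds.
\end{proof}

\section{Kernels, local part and remainder}\label{sec:kernels}

We now define kernels, which live on the plane for every $\tau$, and split off their
relevant and marginal parts.

\begin{dfn}
A \emph{configuration} of degree $m$ is a tuple of legs $\bxi=(\xi_1,\dots,\xi_m)$
modulo simultaneous translations. Its dimension is $[\bxi]=\sum_l[\xi_l]$, and
$\diam\bxi$ is the diameter of its set of positions. A \emph{kernel} is a sequence
$V=(V^m)_{m=2,4,\dots}$, where $V^m$ is a finite complex measure on the
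configurations of degree $m$. For $j\ge0$ we set
\[
 |V|_j=\sum_m\int L^{j([\bxi]-2)}\,e^{(L^j\diam\bxi)^\zeta}\,|V^m|(\rd\bxi),
 \qquad
 \|V\|_j=\sum_mh^m\,|V^m|_j .
\]
Both norms are complete. For $\tau>0$ the kernel represents the functional
\[
 V[\phi]=\sum_m\int V^m(\rd\bxi)\int_{\bT_\tau}\phi(\bxi+y)\,\rd y,
 \qquad \phi(\bxi)=\phi(\xi_1)\cdots\phi(\xi_m).
\]
\end{dfn}

Kernels need not be antisymmetric, and different kernels may represent the same
functional. A kernel is \emph{local} if it is carried by $\{\diam\bxi=0\}$. We
identify a polynomial in the variables $\partial^a\phi_i$ with the local kernel given
by its antisymmetric coefficient tensor. The kernels of $Q$ and $Q^2$ are called $Q_2$
and $Q_4$. They satisfy $\|Q_2\|_j\asymp L^{-j}$ and $\|Q_4\|_j\asymp1$.

A rule that replaces each ordered monomial $\phi(\bxi)$ by a superposition of such
monomials defines a linear map on kernels. For instance, by the chain rule, flavor
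symmetries and Euclidean transformations act on kernels and preserve degree and
dimension. \emph{All kernels below are flavor invariant.}

\begin{dfn}
For $[\bxi]\le2$ let $f(t)$ be the monomial $\phi(\bxi)$ with each position $x_l$
replaced by $x_1+t(x_l-x_1)$. Then
\[
 \phi(\bxi)=
 \begin{cases}
 f(0)+f'(0)+\int_0^1(1-t)f''(t)\,\rd t,&[\bxi]=1,\\[2pt]
 f(0)+\int_0^1f'(t)\,\rd t,&[\bxi]=2.
 \end{cases}
\]
Apply this rule to the part of $V$ of dimension at most two. The terms at $t=0$ form
a polynomial, the \emph{local part} $\fL V$. The integrals, together with the part of
$V$ of dimension at least three, form the \emph{remainder} $\fR V$. By
Lemma~\ref{lem:flavor},
\[
 \fL V=\ell_2(V)\,Q_2+\ell_4(V)\,Q_4+\fL_\partial V,
\]
where $\ell_2(V),\ell_4(V)\in\bC$ and $\fL_\partial V$ is local and quadratic with
exactly one derivative.
\end{dfn}

By construction $V[\phi]=(\fL V+\fR V)[\phi]$, and $\fR V$ is carried by
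$\{[\bxi]\ge3\}$. The maps $\fL$, $\fL_\partial$ and $\fR$ preserve reality. They
commute with flavor symmetries and Euclidean transformations because Taylor's formula
does.

\begin{lem}\label{lem:LR}
For $0\le j<k$,
\[
 L^{-k}|\ell_2(V)|+|\ell_4(V)|+\|\fL_\partial V\|_j+L^{k-j}\|\fR V\|_j\lesssim|V|_k .
\]
\end{lem}

\begin{proof}
Write $d=[\bxi]$ and $D=\diam\bxi$. If $d\le2$ and $d+r\le3$, then $f^{(r)}(t)$ is a
combination of boundedly many monomials of dimension $d+r$ and diameter at most $D$,
with coefficients $O(D^r)$. Moreover,
$D^re^{(L^jD)^\zeta}\lesssim L^{-kr}e^{(L^kD)^\zeta}$. The kernel produced by
$f^{(r)}$ therefore has $\|\cdot\|_j$-norm $\lesssim L^{(j-k)(d+r-2)}|V|_k$. Taking
$d+r=1,2,3$ bounds all terms that come from Taylor's formula.

If $d\ge3$, then $m\le2d$ gives $h^m\le L^d$. The ratio of the weights in
$\|\cdot\|_j$ and $|\cdot|_k$ is thus at most
$L^dL^{(j-k)(d-2)}=L^2L^{(j-k+1)(d-2)}\le L^{3+j-k}$.
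\end{proof}

\section{Effective potential}\label{sec:effective}

In this section we define the map $\fB_j$, bound it, show that it integrates out
$C_j$, and compute the marginal part of its second order term.

For a forest $\mathcal F$ on $\{1,\dots,n\}$ and $t\in[0,1]^{\mathcal F}$, let
$s_{kl}$ be the Lebesgue measure of the set of $u\in[0,1]$ for which $k$ and $l$ are
connected by edges $e$ with $t_e\le u$. The matrix $(s_{kl})$ is an average of
indicator matrices of equivalence relations. So it is positive semidefinite with unit
diagonal.

\begin{lem}[Forest formula~\cite{BK87}]\label{lem:forest}
For commuting matrices $(D_{kl})_{1\le k<l\le n}$,
\[
 \exp\Big(\sum_{k<l}D_{kl}\Big)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}
 \prod_{e\in\mathcal F}D_e\;\exp\Big(\sum_{k<l}s_{kl}D_{kl}\Big)\,\rd t .
\]
\end{lem}

\begin{proof}
Both sides are entire power series, so we may assume that the $D_{kl}$ are positive
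numbers. Grow a random forest from the empty one by adding the edge $\{k,l\}$ at rate
$D_{kl}$ as long as $k$ and $l$ are not connected. The probability density that by
time one exactly the edges of $\mathcal F$ have been added, at the times $t$, is
$\prod_eD_e\exp(-\sum_{k<l}(1-s_{kl})D_{kl})$. The total probability is one.
\end{proof}

\begin{dfn}\label{dfn:B}
A \emph{diagram} of order $n\ge2$ consists of the following data:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item a tree $\mathcal T$ on $\{1,\dots,n\}$, and $m_k\in\{2,4,\dots\}$ ordered slots
at each vertex $k$;
\item for each edge $\{k<l\}$, a pair formed by a slot at $k$ and a slot at $l$, no
slot being used twice;
\item a division of the other slots into an even number of \emph{loop} slots and an
even number of \emph{external} slots.
\end{itemize}
Its sign is that of the permutation of the lexicographically ordered slots which lists
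first the pairs, then the loop slots, then the external slots.

Fill the slots at each vertex $k$ with a configuration $\bxi_k$. For each edge $e$,
prescribe the difference $y_e\in\bR^2$ of the positions of its legs $\xi_e,\xi_e'$.
As $\mathcal T$ is a tree, this fixes all positions up to a common translation. For
loop legs $\xi$ at $k$ and $\xi'$ at $l$ set
\begin{equation}\label{eq:M}
 M(\xi,\xi')=\big(G_{j-1}^\tau+s_{kl}\,C_j^\tau-\delta_{kl}\,G_j^\tau\big)(\xi,\xi').
\end{equation}
This vanishes if $k=l$. The \emph{value} of the diagram is the image of the measure
\begin{equation}\label{eq:value}
 \mathrm{sign}\cdot\Big(\int_{[0,1]^{\mathcal T}}\Pf M\,\rd t\Big)
 \prod_{e\in\mathcal T}C_j(\xi_e,\xi_e')\,\rd y_e\;\prod_{k=1}^nV^{m_k}(\rd\bxi_k)
\end{equation}
under the map that retains only the external legs. Let $n!\,\fB_j^{(n)}(V)$ be the sum
of the values of all diagrams of order $n$ that have external slots. Let
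$n!\,E_j^{(n)}(V)\in\bC$ be the sum over those that have none. Finally,
$\fB_j=\sum_{n\ge2}\fB_j^{(n)}$.
\end{dfn}

\begin{lem}\label{lem:B}
Let $j\ge1$, and let $\mathscr D_j$ be the ball $\{\|V\|_j<1/(16\alpha)\}$.
\begin{enumerate}
\item We have
$|\fB_j^{(n)}(V)|_j+L^{-2j}|E_j^{(n)}(V)|\le(8\alpha)^{n-1}\|V\|_j^n$. The same holds,
with the product of the norms, if the vertices carry different kernels. Hence $\fB_j$
is holomorphic from $\mathscr D_j$ to the space with norm $|\cdot|_j$, and Lipschitz
uniformly in the cutoffs.
\item As a function of $(\tau,\varepsilon,V)$, $\fB_j(V)$ is continuous in these norms
at each point of $\{(0,0)\}\times\mathscr D_j$.
\item $\fB_j$ preserves reality and flavor invariance. If $\tau=0$, it preserves
Euclidean invariance.
\end{enumerate}
\end{lem}

\begin{proof}
(A) Each of the matrices $(1)$, $(s_{kl})$, $(\delta_{kl})$ is the Gram matrix of unit
vectors. Tensor these with the vectors of Lemma~\ref{lem:G}(B), and take the direct
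sum over the three terms of~\eqref{eq:M}. This gives
$M(\xi,\xi')=\langle\tilde v_\xi,\tilde w_{\xi'}\rangle$ with vectors of norm at most
$2c_0L^{j[\xi]}$. The Gram--Hadamard inequality
$|\det M|\le\prod_\xi\|\tilde v_\xi\|\|\tilde w_\xi\|$ and $(\Pf M)^2=\det M$ yield
\[
 |\Pf M|\le\prod_{\xi\text{ loop}}2c_0L^{j[\xi]} .
\]

The diameter of the external legs is at most $\sum_k\diam\bxi_k+\sum_e|y_e|$, and
$u\mapsto u^\zeta$ is subadditive. So we can distribute the exponential weight over
the vertices and edges, and integrate over the $y_e$ by Lemma~\ref{lem:G}(A). Every
leg, of any of the three kinds, now carries a factor $L^{j[\xi]}$. There are also $n$
factors $L^{-2j}$, one from each edge and one from the norm. The value of a diagram
therefore has $|\cdot|_j$-norm at most
\[
 \alpha^{n-1}(2c_0)^{\#\text{loop slots}}\prod_k|V^{m_k}|_j .
\]
For a diagram without external slots this bounds $L^{-2j}$ times the modulus.

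Consider a vertex with $m$ slots and degree $d$ in $\mathcal T$. Summing over the roles
of its slots gives
\[
 d!\binom md(1+2c_0)^{m-d}\le d!\,h^m .
\]
By Cayley's formula there are $(n-2)!/\prod_k(d_k-1)!$ trees with degrees $d_k\ge1$,
where $\sum_kd_k=2n-2$. There are $\binom{2n-3}{n-1}\le4^{n-1}$ such sequences, and
$\prod_kd_k\le\prod_k2^{d_k-1}=2^{n-2}$. Hence
$\sum_{\mathcal T}\prod_kd_k!\le n!\,8^{n-1}$, which proves (A).

(B) By the Lipschitz bound we may keep $V$ fixed. By Remark~\ref{rem:G}(C), for small
$\varepsilon$ the only factor of~\eqref{eq:value} that depends on the cutoffs is
$\Pf M$, and it converges pointwise. Apply dominated convergence with the majorant
from (A).

(C) Once the Pfaffian is expanded, a diagram contracts legs in pairs with the
covariances $C_j$, $C_j^\tau$ and $G_{j-1}^\tau$. These are real and flavor invariant.
For $\tau=0$ they are Euclidean invariant, because $G$ is and the $\kappa_j$ are radial.
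\end{proof}

Let $\tau,\varepsilon>0$, and let $\phi$ be the field whose Fourier modes generate the
finite-dimensional Grassmann algebra in~\eqref{eq:mu}. For $H=G_j$ or $C_j$, let
$\Delta_H$ be the homogeneous second order operator with constant coefficients on this
algebra such that $\Delta_H\,\phi(\xi)\phi(\xi')=H^\tau(\xi,\xi')$. These operators
commute. Wick's rule says that $e^{\Delta_H}$ is convolution with the Gaussian of
covariance $H^\tau$. It replaces each even subset of the factors of a monomial by the
Pfaffian of their covariances, with the sign of the reordering, and sums over the
subsets. By Remark~\ref{rem:G}(A),
\begin{equation}\label{eq:muE}
 \mu_{\tau,\varepsilon}(F)=\frac{\fE(Fe^{U_{\tau,\varepsilon}})}{\fE\,e^{U_{\tau,\varepsilon}}},
 \qquad \fE F:=(e^{\Delta_{G_J}}F)(0).
\end{equation}

\begin{lem}\label{lem:step}
If $\tau,\varepsilon>0$ and $V\in\mathscr D_j$, then for some constant $c\ne0$
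\[
 e^{\Delta_{C_j}}\exp\big(e^{-\Delta_{G_j}}V[\phi]\big)
 =c\,\exp\big(e^{-\Delta_{G_{j-1}}}(V+\fB_j(V))[\phi]\big).
\]
\end{lem}

\begin{proof}
Put $U=e^{-\Delta_{G_j}}V[\phi]$. Write $U^n$ as
$U(\phi^{(1)})\cdots U(\phi^{(n)})$, with all copies $\phi^{(k)}$ set equal to $\phi$
at the end. By the Leibniz rule, $\Delta_H$ then acts as $\sum_{k\le l}\Delta_H^{kl}$,
where $\Delta_H^{kl}$ contracts a factor $\phi^{(k)}$ with a factor $\phi^{(l)}$.

Apply Lemma~\ref{lem:forest} to $D_{kl}=\Delta_{C_j}^{kl}$. Since $s_{kl}=0$ between
different trees and $U$ is even, the contribution of a forest is the product of the
contributions of its trees. Hence, as formal power series in $z$,
\begin{gather*}
 e^{\Delta_{C_j}}e^{zU}=\exp\sum_{n\ge1}\frac{z^n}{n!}P_n,\\
 P_n=\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}\rd t\,
 \prod_{e\in\mathcal T}\Delta_{C_j}^e\,
 \exp\Big(\sum_{k\le l}s_{kl}\Delta_{C_j}^{kl}\Big)
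 \prod_{k=1}^nU(\phi^{(k)})\Big|_{\phi^{(k)}=\phi}.
\end{gather*}
The element $e^{\Delta_{G_{j-1}}}P_n$ is given by the same formula, with
$V[\phi^{(k)}]$ in place of $U(\phi^{(k)})$ and with the exponent
\[
 \sum_{k\le l}\big(\Delta_{G_{j-1}}^{kl}+s_{kl}\Delta_{C_j}^{kl}
 -\delta_{kl}\Delta_{G_j}^{kl}\big).
\]
For $n=1$ it equals $V[\phi]$.

For $n\ge2$, expand it by Wick's rule, and trade the $n$ translations of the vertices
for one common translation and the differences $y_e\in\bT_\tau$. We obtain the diagrams
of Definition~\ref{dfn:B}, except that the edges carry $C_j^\tau$ and the $y_e$ run
over the torus. All other factors are periodic in each $y_e$, and
$\int_{\bT_\tau}C_j^\tau f=\int_{\bR^2}C_jf$ for periodic $f$. Thus
\[
 e^{\Delta_{G_{j-1}}}P_n/n!=\fB_j^{(n)}(V)[\phi]+\tau^{-2}E_j^{(n)}(V).
\]
By Lemma~\ref{lem:B}(A) the series converges for $|z|<2$, and we set $z=1$.
\end{proof}

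\begin{lem}\label{lem:second}
Let $\beta=\frac{2(N-1)}\pi\log L$ and
$b_j=4\int\kappa_j^2\,\big((N-1)\omega^{-2}-(2N-3)\omega^{-4}\big)\,\rd_\tau p$.
\begin{enumerate}
\item We have $b_0=0$ and $b_j=\beta\,(j\wedge J)+O(1)$.
\item If $j\ge2$, $v\in\bC$ and $Y$ is local and quadratic, then
\[
 \ell_4\big(\fB_j^{(2)}(vQ_4+Y)\big)=v^2(b_j-b_{j-1}),\qquad
 \fL_\partial\fB_j^{(2)}(vQ_4+Y)=v^2\,\fL_\partial\fB_j^{(2)}(Q_4).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(A) With $\rho=\min(L^j,1/(2\varepsilon))\asymp L^{j\wedge J}$ we have
$1_{\omega\le\rho/2}\le\kappa_j\le1_{\omega\le\rho}$. Now use~\eqref{eq:sums}.

(B) Take a diagram of order two with a vertex $Y$. One leg of $Y$ lies on the tree
edge, and by~\eqref{eq:M} no vertex is contracted with itself. If the second leg of $Y$
is external, the tree edge is the only line. The local part is then a combination of
moments of derivatives of $C_j$, and these vanish by Remark~\ref{rem:G}(B). If the
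second leg is a loop leg, the external legs are two legs of $Q_4$. The value is then
local, quadratic and free of derivatives, so it contributes only to $\ell_2$. We may
therefore take $Y=0$ and $v=1$.

To find $\ell_4$, evaluate the quartic part on a constant field $\eta$, per unit
volume. Each vertex has two contracted legs, so it may be replaced by the part of
$Q(\eta+\phi)^2$ that is quadratic in $\phi$. With $q=Q(\eta)$ and
$\Pi=\eta\eta^\rt\Omega$, this part is
\[
 2qQ(\phi)+(\eta^\rt\Omega\phi)^2=\phi^\rt Z\phi,\qquad Z=\Omega(q+\Pi)=-Z^\rt .
\]
There are four ways to join two such vertices, at relative position $y$, by a line $H$
and a line $H'$. Together they give $-4\tr(H(y)ZH'(-y)Z)$. Here $H=C_j$ and, after the
$t$-integration, $H'=G_{j-1}^\tau+\frac12C_j^\tau$. Integrating over $y$ and dividing
by $2!$, we obtain
\[
 \ell_4\big(\fB_j^{(2)}(Q_4)\big)\,q^2
 =-\int(\kappa_j^2-\kappa_{j-1}^2)\,\omega^{-4}\,
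 \tr\big[\big((1-\ri\slashed p)(q+\Pi)\big)^2\big]\,\rd_\tau p .
\]
Since $\Omega\slashed p$ is symmetric, $\eta^\rt\Omega\slashed p\eta=0$. So a matrix
$K=a+a'\slashed p$ with scalars $a,a'$ satisfies
\[
 \tr K=4Na,\qquad \tr(K\Pi)=-\eta^\rt\Omega K\eta=-2aq,\qquad \Pi K\Pi=2aq\,\Pi .
\]
As $(1-\ri\slashed p)^2=1-|p|^2-2\ri\slashed p$, the trace in the integral equals
\[
 4N(1-|p|^2)q^2-4(1-|p|^2)q^2-4q^2=-4q^2\big((N-1)\omega^2-(2N-3)\big).\qedhere
\]
\end{proof}

\section{Fixed point problem}\label{sec:fixed}

In this section we construct the effective potentials at all scales at once. The
assumption $N\ge2$ enters through $\beta>0$. For $\lambda\in(0,1]$ put
\[
 \lambda_j=\big(\lambda^{-1}+\beta\,(j\wedge J)\big)^{-1}.
\]
This sequence is nonincreasing and satisfies
\begin{equation}\label{eq:lambda}
 \lambda_k\le(1+\beta(j-k))\,\lambda_j\quad(k\le j),\qquad
 \sum_{j<k\le J}\lambda_k^2\le\sum_{j<k\le J}\frac{\lambda_{k-1}-\lambda_k}\beta
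 \le\frac{\lambda_j}\beta .
\end{equation}

\begin{dfn}
Consider the complex Banach space of sequences $X=(u_j,Y_j,W_j)_{j\ge0}$, where
$u_j\in\bC$, $Y_j$ is a local quadratic kernel and $W_j$ is a kernel, with the norm
\[
 \|X\|=\sup_j\,\max\big\{2|u_j|,\ \lambda_j^{-4/5}\|Y_j\|_j,\ \lambda_j^{-7/5}\|W_j\|_j\big\}.
\]
For $\|X\|<1$ set
\[
 g_j=(1+u_j)/\lambda_j,\qquad V_j=Q_4/g_j+Y_j+W_j,\qquad B_k=\fB_k(V_k)\quad(k\ge1).
\]
Define $\fX(X)=(u_j',Y_j',W_j')_{j\ge0}$ by
\begin{align}
 \frac{1+u_j'}{\lambda_j}&=\frac1\lambda
 +\sum_{k=1}^j\frac{g_k^2\,\ell_4(B_k)}{1+g_k\,\ell_4(B_k)},\label{eq:u}\\
 Y_j'&=-\sum_{k=1}^j\ell_2(B_k)\,Q_2+\sum_{k>j}\fL_\partial B_k,\qquad
 W_j'=\sum_{k>j}\fR B_k.\label{eq:YW}
\end{align}
\end{dfn}

\begin{lem}\label{lem:X}
For small $\lambda$, uniformly in $\tau,\varepsilon\in[0,1]$, the map $\fX$ is defined
on $\{\|X\|<1\}$, its components are holomorphic, and
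$\|\fX(X)\|\lesssim\lambda^{1/5}$.
\end{lem}

\begin{proof}
We have $|g_k|\asymp1/\lambda_k$ and $\|V_k\|_k\lesssim\lambda_k^{4/5}$, so
$V_k\in\mathscr D_k$. By Remark~\ref{rem:G}(A), $B_k=0$ for $k>J$.
Lemma~\ref{lem:B}(A) gives
\begin{equation}\label{eq:Bk}
 |B_k|_k\lesssim\lambda_k^{8/5},\qquad
 \big|B_k-\fB_k^{(2)}(Q_4/g_k+Y_k)\big|_k
 \lesssim\lambda_k^{12/5}+\lambda_k^{4/5}\lambda_k^{7/5}\lesssim\lambda_k^{11/5}.
\end{equation}
For $k\ge2$ and $j<k$, Lemmas~\ref{lem:LR} and~\ref{lem:second}(B) turn the second
bound into
\begin{equation}\label{eq:marginal}
 g_k^2\,\ell_4(B_k)=b_k-b_{k-1}+O(\lambda^{1/5}),\qquad
 \|\fL_\partial B_k\|_j\lesssim\lambda_k^2 .
\end{equation}

\emph{Coupling constant.} The denominators in~\eqref{eq:u} are $1+O(\lambda^{3/5})$,
and $b_k-b_{k-1}=O(1)$. So the terms with $2\le k\le J$ equal
$b_k-b_{k-1}+O(\lambda^{1/5})$. The term $k=1$ is $O(\lambda^{-2/5})$
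by~\eqref{eq:Bk}. The sum telescopes, and Lemma~\ref{lem:second}(A) yields
\[
 \frac{1+u_j'}{\lambda_j}=\frac1\lambda+\beta\,(j\wedge J)
 +O\big(\lambda^{-2/5}+\lambda^{1/5}(j\wedge J)\big)
 =\frac{1+O(\lambda^{1/5})}{\lambda_j}.
\]

\emph{Other components.} By Lemma~\ref{lem:LR}, \eqref{eq:lambda}, \eqref{eq:Bk}
and~\eqref{eq:marginal},
\[
 \|Y_j'\|_j\lesssim\sum_{k=1}^jL^{k-j}\lambda_k^{8/5}+\delta_{j0}\,\lambda^{8/5}
 +\sum_{j<k\le J}\lambda_k^2\lesssim\lambda_j,
 \qquad
 \|W_j'\|_j\lesssim\sum_{k>j}L^{j-k}\lambda_k^{8/5}\lesssim\lambda_j^{8/5}.
\]
Here the term with $\delta_{j0}$ accounts for $\fL_\partial B_1$. Both bounds improve
on the weights in $\|X\|$ by the factor $\lambda_j^{1/5}\le\lambda^{1/5}$. The series
converge uniformly on the ball and their terms are holomorphic.
\end{proof}

\begin{thm}\label{thm:flow}
There is $\lambda_\star\in(0,1]$ such that for $0<\lambda\le\lambda_\star$ and
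$\tau,\varepsilon\in[0,1]$ there are real kernels $V_j=V_{j;\tau,\varepsilon}$,
$j\ge0$, with $\|V_j\|_j<1/(16\alpha)$ and the following properties.
\begin{enumerate}
\item $V_{j-1}=V_j+(\fL+\fR)\fB_j(V_j)$ for all $j\ge1$.
\item In degrees two and four, the derivative-free part of $V_0$ is $\lambda Q_4$. If
$\varepsilon>0$, then $V_J=Q_4/g_J+rQ_2$ with $g_J>0$ and $r\in\bR$.
\item $\|V_{0;\tau,\varepsilon}-V_{0;0,0}\|_0\to0$ as $\tau,\varepsilon\to0$.
\item $V_{0;0,0}$ is Euclidean invariant.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\lambda_\star$ so that Lemma~\ref{lem:X} gives $\|\fX(X)\|\le1/8$. Let
$X\ne\tilde X$ have norm at most $1/4$. The function
$z\mapsto\fX(X+z(\tilde X-X))-\fX(X)$ is defined on the disc of radius
$3/(4\|\tilde X-X\|)>1$. It is bounded by $1/4$ and vanishes at $z=0$. The Schwarz
lemma, applied to each component at $z=1$, gives
\[
 \|\fX(\tilde X)-\fX(X)\|\le\tfrac13\|\tilde X-X\|.
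\]
So the iterates $X^{(n)}=\fX^n(0)$ converge to a fixed point $X$, and
\begin{equation}\label{eq:picard}
 \|X^{(n)}-X\|\le3^{-n}\qquad\text{for all }\tau,\varepsilon\in[0,1].
\end{equation}
Let $V_j$ be the kernels belonging to $X$. By Lemma~\ref{lem:B}(C) and induction, all
iterates are real, and they are Euclidean invariant if $\tau=0$. The same is then true
of $X$. This proves reality, $g_j>0$ and (D).

Subtracting the equations~\eqref{eq:u} for $j$ and $j-1$ gives
$g_{j-1}=g_j/(1+g_j\ell_4(B_j))$. Together with~\eqref{eq:YW}, this shows that
\[
 \frac1{g_{j-1}}=\frac1{g_j}+\ell_4(B_j),\qquad
 Y_{j-1}=Y_j+\ell_2(B_j)Q_2+\fL_\partial B_j,\qquad
 W_{j-1}=W_j+\fR B_j,
\]
which is (A). For (B), note that $g_0=1/\lambda$, that $Y_0$ has one derivative, and
that $W_0$ has dimension at least three. At $j=J$ the sums over $k>j$ vanish.

For (C), we show by induction on $n$ that each component of $X^{(n)}$ is continuous in
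$(\tau,\varepsilon)$ at $(0,0)$, the $j$-th kernels being measured in $\|\cdot\|_j$.
This is trivial for $n=0$. Suppose it holds for $n$. For fixed $k$, the number
$\lambda_k$ does not depend on $\varepsilon$ once $\varepsilon$ is small. So the kernel
$V_k$ belonging to $X^{(n)}$ is continuous at $(0,0)$, and by Lemma~\ref{lem:B}(B) so
is $B_k$. By~\eqref{eq:Bk}, and since $B_k=0$ for $k>J$, we have
$|B_k|_k\lesssim k^{-8/5}$ uniformly in the cutoffs. Lemma~\ref{lem:LR} and dominated
convergence in~\eqref{eq:u} and~\eqref{eq:YW} give the claim for $n+1$.
By~\eqref{eq:picard}, each component of $X$ is a uniform limit of functions continuous
at $(0,0)$. This proves (C).
\end{proof}

\section{Convergence of Schwinger functions}\label{sec:convergence}

It remains to express the Schwinger functions through $V_0$ and pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Counterterms.} Let $\tau,\varepsilon>0$. By Lemma~\ref{lem:flavor}, a
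self-contraction of $Q_4$ is a real multiple of $Q_2$. By Theorem~\ref{thm:flow}(B),
$e^{-\Delta_{G_J}}V_J[\phi]$ therefore equals $U_{\tau,\varepsilon}$ up to a constant,
with $g_{\tau,\varepsilon}=g_J$ and some $r_{\tau,\varepsilon}\in\bR$. This is our
choice of parameters.

Apply Lemma~\ref{lem:step} for $j=J,\dots,1$. By Theorem~\ref{thm:flow}(A),
$(V_j+\fB_j(V_j))[\phi]=V_{j-1}[\phi]$. Since $G_0=0$, we obtain
\begin{equation}\label{eq:V0}
 e^{\Delta_{G_J}}e^{U_{\tau,\varepsilon}}=c\,e^{V_0[\phi]},\qquad c\ne0 .
\end{equation}
Setting $\phi=0$ shows that $\fE\,e^{U_{\tau,\varepsilon}}=c$. So
$\mu_{\tau,\varepsilon}$ is well defined.

\emph{Truncated functions.} Let $\chi_1,\dots,\chi_m$ be new Grassmann generators and
$\Theta=\sum_l\chi_l\,\phi(\varphi_l)$. By Wick's rule,
\[
 \fE(e^\Theta F)=e^{\fE\Theta^2/2}\,(e^{\Delta_{G_J}}F)(f),\qquad
 f=\fE(\Theta\phi)=-\sum_l\chi_l\,G_J^\tau*\varphi_l .
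\]
Hence~\eqref{eq:muE} and~\eqref{eq:V0} give
$\log\mu_{\tau,\varepsilon}(e^\Theta)=\frac12\fE\Theta^2+V_0[f]$. The truncated
$m$-point function is $(-1)^{m(m-1)/2}$ times the coefficient of $\chi_1\cdots\chi_m$
in this expression. It vanishes for odd $m$. For even $m$ it equals
\begin{equation}\label{eq:T}
 \delta_{m2}\,\langle\varphi_1,G_J^\tau*\varphi_2\rangle
 +(-1)^{m/2}\sum_{\pi}\sgn\pi\int V_0^m(\rd\bxi)\int_{\bT_\tau}
 \prod_{l=1}^m(G_J^\tau*\varphi_{\pi(l)})(\xi_l+y)\,\rd y,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,m\}$.

\emph{Items (A) and (B).} The function $G_J^\tau*\varphi_l$ is the periodization of
$G_J*\varphi_l$, which tends to $G*\varphi_l$ in $\sS$ as $\varepsilon\to0$. So each
derivative of $G_J^\tau*\varphi_l$ is bounded uniformly in the cutoffs and converges
pointwise to that of $G*\varphi_l$. In the $y$-integral of~\eqref{eq:T}, replace
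$\bT_\tau$ by $\bR^2$ and undo the periodization of the first factor. This leaves the
integral unchanged. It shows that the integral is bounded uniformly in
$\bxi,\tau,\varepsilon$ and converges for each $\bxi$. By Theorem~\ref{thm:flow}(C),
$V_0^m$ converges in total variation.

Therefore~\eqref{eq:T} converges as $\tau,\varepsilon\searrow0$. The limit is the same
expression with $G$, $\bR^2$ and $V_{0;0,0}$ in place of $G_J^\tau$, $\bT_\tau$ and
$V_{0;\tau,\varepsilon}$. It defines a tempered distribution $T^m$, which is Euclidean
invariant because $G$ and $V_{0;0,0}$ are. The moments are finite signed sums of tensor
products of truncated functions. This gives (A) and (B), and shows that the $T^m$ are
the truncated functions of the limit. From now on $V_0=V_{0;0,0}$.

\emph{Items (C) and (E).} For a leg $\xi=(x,i,a)$ we have
\[
 (G*\varphi)(\xi+y)=\sum_{i'}\int G_{ii'}(z)\,\partial^a\varphi_{i'}(x-z+y)\,\rd z .
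\]
Inserting this into the limit of~\eqref{eq:T} gives the form (C). The free term
contributes a measure with density given by $G$. The other contributions are finitely
many images of $V_0^m(\rd\bxi)\prod_lG(z_l)\,\rd z_l$ under the map to the relative
positions of the points $x_l-z_l$. Since $\|V_0\|_0<\infty$ and
$\int e^{|z|^\zeta}|G(z)|\,\rd z<\infty$,
\[
 \int\exp\big((\diam\{0,y_1,\dots,y_{m-1}\})^\zeta\big)\,
 |\hat T^{m,a,\sigma}|(\rd y)<\infty .
\]
On the support of $\varphi_x\otimes\varphi'$, the first argument ranges over a set of
bounded area, and the diameter is at least $|x|/2$ for large $|x|$. So the pairing
in (E) is at most a constant times $\exp(-(|x|/2)^\zeta)$. As $\zeta>1/2$, (E) follows.

\emph{Item (D).} Formula~\eqref{eq:T} keeps its form under constant linear changes of
the field, so we may read it in the Dirac variables. There
$\hat G(0)\eta=(-\ueta,\bar\eta)$. The measures with $a=0$ come from the free term and
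from the derivative-free part of $V_0$. By Theorem~\ref{thm:flow}(B), the two sums
in (D) are therefore
\[
 \tfrac12\,\eta^\rt\hat G(0)\eta=\ueta\cdot\bar\eta
 \qquad\text{and}\qquad
 \lambda\,Q\big(\hat G(0)\eta\big)^2=\lambda\,(\ueta\cdot\bar\eta)^2 .\qedhere
\]
\end{proof}

\end{document}
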